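# A Short Proof of the Weight-dependent Competitive Ratios for Multi-price Online Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Simchi-Levi (2020) study how to sell finite inventories, each at several possible prices, to an unknown sequence of customers with random purchase decisions. Their main theorem gives three competitive ratio guarantees for the Multi-price Balance algorithm, valid for all starting inventories. Its proof rounds a piecewise-exponential value function and controls the rounding errors by an induction across the pieces.

We give a short, self-contained proof of the whole theorem. We sample the *derivative* of the value function on a randomly shifted grid. The primal-dual analysis has two conditions, and one then holds because the sample is unbiased, while the other is a telescoping sum. The argument also reduces the loss for an item with $k$ units from $(1+k)(e^{1/k}-1)$ to $1+1/k$. We include short proofs of the companion guarantee for Multi-price Ranking and of the matching upper bound.

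## 1. Introduction

Suppose a hotel has several room categories, each with a fixed number of rooms and a short list of permitted rates. When a guest arrives, the hotel learns how likely she is to accept each category at each rate, and makes her one offer. It knows nothing about later guests. It must therefore decide both which category to use up and how many rooms to hold back for higher rates.

Ma and Simchi-Levi (2020), henceforth MS, determine what fraction of the offline optimum can be guaranteed in this problem. They associate a number $F(\mathcal P)$ with each price set $\mathcal P$. Their main result (MS, Theorem 1) bounds the competitive ratio of Multi-price Balance for arbitrary inventories. As inventories grow, the bound tends to the best-possible value $\min_iF(\mathcal P_i)$. This paper gives a simpler proof of that result.

### 1.1. Overview of the Proof, and Relation to the Original

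MS reduce their theorem, by LP duality, to constructing a random value function for one item. The function must meet one condition in expectation and another on every realization. This reduction is short. We keep it, and prove it again as Lemma 1.

The difficulty lies in the construction. For their first bound, MS round the booking limits to multiples of $1/k$ and start a new exponential curve on each rounded segment. The verification (MS, Proposition 3, Theorem 5 and Appendix B.1) uses Jensen's inequality, a bound on differences of rounding errors, and an induction over segments with an auxiliary index and a case split. For their second bound, they solve a nonlinear program at $k=1$ and split items into single units. We are not aware of another proof of the theorem.

We replace these steps by two observations.

1. **Sampling.** Give the $k$ units the weights $h(w_1)/k,\dots,h(w_k)/k$, where $h$ is the derivative of the ideal value function and $w_1,\dots,w_k$ is a randomly shifted grid. Sums of weights are unbiased estimates of integrals of $h$, so the first condition holds with equality.
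2. **Telescoping.** The function $e^{-w}h(w)$ is non-decreasing on all of $[0,1)$, including across segment borders. Each weight is therefore at least $1+1/k$ times the previous one, and the second condition reduces to a bound on a single weight.

No rounding error has to be estimated. The first bound of the theorem uses both observations, the second uses only sampling, and the third uses only telescoping.

### 1.2. Other Related Work

The primal-dual method used here goes back to Buchbinder et al. (2007). Dual feasibility in expectation appears in Devanur et al. (2013) and Golrezaei et al. (2014).

A randomly shifted grid is the classical device of systematic sampling (Madow 1949). For the first bound it produces the same random booking limits as MS, so what we change is the values attached to them. Nekouyan et al. (2025) evaluate a price curve on such a grid, for one item and deterministic buyers. Our weights can also be seen as a $k$-unit version of the dual variable $\Phi'(W)$ that MS, following Devanur et al. (2013), use to analyze Ranking.

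For a single price, geometric weights are standard, and $1-(k/(k+1))^k$ is the $b$-matching ratio of Kalyanasundaram and Pruhs (2000). For deterministic buyers, Eden et al. (2018) give an economic analysis of Ranking, which Sun et al. (2024) extend to multiple units and an interval of values. Stochastic rewards with one price per item are studied by Albers and Schubert (2024) and, against an adaptive offline benchmark, by Udwani (2026). These results do not cover multiple prices together with random purchases.

### 1.3. Organization of the Paper

Section 2 gives the model and the statements, and Section 3 proves the main theorem. Sections 4 and 5 prove the two companion theorems, which Section 3 does not use. Section 6 treats assortments and the sharpness of the factor $k/(k+1)$. The Appendix matches our notation with that of MS.

## 2. Problem Definition, Algorithms, and Theorem Statements

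Write $[b]=\{1,\dots,b\}$. Item $i\in[n]$ has $k_i$ units and a finite set $\mathcal P_i$ of positive prices. This *setup* is known in advance.

Customers $t=1,\dots,T$ arrive in turn. Customer $t$ reveals the probability $p_{t,i}(r)$ that she would buy item $i$ at price $r\in\mathcal P_i$, for every $i$ and $r$. The seller offers her at most one in-stock item at one price, and she accepts with the stated probability, independently of the past. In the *deterministic case*, all these probabilities are 0 or 1.

The benchmark is the linear program

$$
\mathsf{OPT}=\max_{x\ge0}\Big\{\sum_{t,i,r}r\,p_{t,i}(r)x_{t,i,r}\ :\ \sum_{t,r}p_{t,i}(r)x_{t,i,r}\le k_i\ \ \forall i,\quad \sum_{i,r}x_{t,i,r}\le1\ \ \forall t\Big\}.
$$

An algorithm with revenue $\mathsf{ALG}$ is *$c$-competitive* on a setup if $\mathbb E[\mathsf{ALG}]\ge c\cdot\mathsf{OPT}$ for every arrival sequence. By weak duality, $\mathsf{OPT}\le\sum_ik_iy_i+\sum_tz_t$ whenever $y,z\ge0$ satisfy

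$$
z_t\ge p_{t,i}(r)\,(r-y_i)\qquad\text{for all } t,\ i,\ r\in\mathcal P_i. \tag{1}
$$

### 2.1. The Constants and the Value Function of a Price Set

Fix a price set $\mathcal P=\{r_1<\dots<r_m\}$. Put $r_0=0$ and $d_j=1-r_{j-1}/r_j$, so that $d_1=1$. The function $x\mapsto-\sum_j\ln(1-xd_j)$ increases continuously from $0$ to $\infty$ on $[0,1)$. Let $F=F(\mathcal P)$ be the point where it equals 1, and define

$$
\alpha_j=-\ln(1-Fd_j),\qquad L_j=\alpha_1+\dots+\alpha_j,\qquad G=G(\mathcal P)=\frac1{d_1+\dots+d_m}.
$$

Thus $0=L_0<\dots<L_m=1$ and $F=1-e^{-\alpha_1}$. These are the constants of MS, and $G$ is the single-item ratio of Ball and Queyranne (2009). The definition of $\alpha_j$, together with $F<1$, gives

$$
r_j(1-e^{-\alpha_j})=F\,(r_j-r_{j-1}),\qquad\text{and hence}\qquad r_je^{-\alpha_j}\ge r_{j-1}. \tag{2}
$$

Define $h$ on $[0,1)$ by

$$
h(w)=\frac{r_j}{F}\,e^{w-L_j}\qquad\text{for } w\in[L_{j-1},L_j). \tag{3}
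$$

The two parts of (2) say, respectively, that

$$
\int_{L_{j-1}}^{L_j}h=r_j-r_{j-1},\qquad\text{and}\qquad e^{-w}h(w)\text{ is non-decreasing on }[0,1). \tag{4}
$$

The value function of MS is $\Phi(w)=\int_0^wh$.

### 2.2. The MULTI-PRICE BALANCE and MULTI-PRICE RANKING Algorithms

We describe Multi-price Balance one unit at a time. The Appendix checks that this is Algorithm 1 of MS.

**Definition 1.** A *schedule* for an item with $k$ units and price set $\mathcal P$ gives each unit $u\in[k]$ a *floor* $\rho_u\in\mathcal P$ and a *weight* $\delta_u\ge0$, where $\rho_1\le\dots\le\rho_k$. Units are sold in the order $1,\dots,k$. At any time, the *pseudorevenue* of price $r$ is the total weight of the unsold units whose floor is at most $r$.

**Multi-price Balance** first draws a random schedule for each item, independently. Let $g_{t,i}(r)$ be the pseudorevenue of price $r$ for item $i$ when customer $t$ arrives. The algorithm offers a pair $(i,r)$ maximizing $p_{t,i}(r)g_{t,i}(r)$, provided that the maximum is positive. In particular, it never offers a sold-out item.

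**Definition 2.** For $c>0$, a random schedule is *$c$-valid* if

$$
\mathbb E\Big[\sum_{u:\,\rho_u\le r}\delta_u\Big]\ge r\qquad\text{for all } r\in\mathcal P, \tag{A}
$$

and, on every realization,

$$
k\delta_a+\sum_{u=a}^b\delta_u\le\frac{\rho_b}{c}\qquad\text{for all }1\le a\le b\le k. \tag{B}
$$

Let $\tilde F(\mathcal P,k)$ be the largest $c$ for which a $c$-valid schedule exists. The Appendix shows that the maximum is attained and is the quantity $\tilde F$ of MS.

**Multi-price Ranking** is designed for the deterministic case. It treats each unit as a separate item, which leaves $\mathsf{OPT}$ unchanged, and draws independent uniform seeds $W_i\in[0,1)$. Let $\Phi_i$ be the value function of $\mathcal P_i$. Let $v_{t,i}$ be the highest price that customer $t$ accepts for item $i$, or 0 if there is none. The algorithm sells her the available item maximizing $v_{t,i}-\Phi_i(W_i)$, at price $v_{t,i}$, provided that the maximum is positive. Ties are broken by index.

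### 2.3. Statements of the Results

**Theorem 1.** *On any setup, Multi-price Balance with a $c_i$-valid schedule for each item $i$ is $(\min_ic_i)$-competitive. In particular, it achieves the ratio $\min_i\tilde F(\mathcal P_i,k_i)$. Moreover, for every $\mathcal P$ and $k$,*

$$
\begin{aligned}
\text{(i)}\quad&\tilde F(\mathcal P,k)\ \ge\ \frac{k}{k+1}\,F(\mathcal P)\ \ge\ \frac{F(\mathcal P)}{(1+k)(e^{1/k}-1)};\\[2pt]
\text{(ii)}\quad&\tilde F(\mathcal P,k)\ \ge\ \frac{G(\mathcal P)}2;\\[2pt]
\text{(iii)}\quad&\tilde F(\mathcal P,k)\ \ge\ 1-\Big(\frac k{k+1}\Big)^k\ \ge\ \frac{1-1/e}{(1+k)(1-e^{-1/k})}\qquad\text{if }|\mathcal P|=1.
\end{aligned}
$$

The rightmost expressions are the three bounds in Theorem 1 of MS. We obtain each bound from an explicit schedule, so no optimization is needed to run the algorithm. Our schedule for (i) replaces the one in Definition 3 of MS, which we do not analyze.

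**Theorem 2.** *In the deterministic case, Multi-price Ranking is $(\min_iF(\mathcal P_i))$-competitive.*

**Theorem 3.** *Fix $\mathcal P$, $k$ and $\varepsilon>0$. There is a setup in which every item has $k$ units and price set $\mathcal P$, and a distribution over arrival sequences in the deterministic case, such that every online algorithm has $\mathbb E[\mathsf{ALG}]\le(F(\mathcal P)+\varepsilon)\,\mathbb E[\mathsf{OPT}]$, where $\mathbb E[\mathsf{OPT}]>0$.*

These are Theorems 2 and 3 of MS. The $\varepsilon$ makes explicit the limit $n\to\infty$ taken in their proof.

## 3. MULTI-PRICE BALANCE and the Proof of Theorem 1

The first step is the duality argument of MS (their Theorem 4), written in terms of schedules.

**Lemma 1.** *If every item's schedule is $c$-valid, then Multi-price Balance is $c$-competitive.*

*Proof.* Let $Y_i$ be the total weight of the units of item $i$ sold by the end. Let $Z_t$ be the pseudorevenue of the sale to customer $t$, or 0 if there is no sale. Put $y_i=\mathbb E[Y_i]$ and $z_t=\mathbb E[Z_t]$.

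Every unit is either unsold when $t$ arrives or sold by the end. So $g_{t,i}(r)+Y_i$ is at least the total weight of the units of $i$ with floor at most $r$. By (A), $\mathbb E[g_{t,i}(r)]\ge r-y_i$. Given the schedules and the history before $t$, the expectation of $Z_t$ is $\max_{i,r}p_{t,i}(r)g_{t,i}(r)$. Therefore

$$
z_t\ge p_{t,i}(r)\,\mathbb E[g_{t,i}(r)]\ge p_{t,i}(r)\,(r-y_i),
$$

which is (1).

Now consider a sale of unit $a$ of item $i$ at price $r$. Let $b$ be the last unit of that item with floor at most $r$. Since the pseudorevenue is positive, $b$ exists and $b\ge a$. By (B), the sale contributes

$$
k_i\delta_a+\sum_{u=a}^b\delta_u\le\frac{\rho_b}c\le\frac rc
$$

to $\sum_ik_iY_i+\sum_tZ_t$. Summing over sales and taking expectations gives $\mathsf{OPT}\le\sum_ik_iy_i+\sum_tz_t\le\mathbb E[\mathsf{ALG}]/c$. ∎

### 3.1. Constructing the Schedules

The next two lemmas deal with (A) and (B), respectively.

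**Lemma 2 (Sampling).** *Partition $[0,1)$ into consecutive intervals $I_1,\dots,I_m$, and let $f\ge0$ satisfy $\int_{I_j}f=r_j-r_{j-1}$ for all $j$. Draw $W$ uniformly from $[0,1)$, and for $u\in[k]$ set*

$$
w_u=\frac{u-1+W}{k},\qquad \delta_u=\frac{f(w_u)}k,\qquad \rho_u=r_j\ \text{ if } w_u\in I_j.
$$

*This random schedule satisfies (A).*

*Proof.* The point $w_u$ has density $k$ on $[\frac{u-1}k,\frac uk)$, and these $k$ intervals partition $[0,1)$. Hence $\mathbb E\big[\sum_{u:\rho_u\le r_j}\delta_u\big]=\int_{I_1\cup\dots\cup I_j}f=r_j$. ∎

**Lemma 3 (Telescoping).** *If $\delta_{u+1}\ge(1+1/k)\,\delta_u$ for all $u<k$, then the left side of (B) is at most $(k+1)\delta_b$.*

*Proof.* Sum $\delta_u\le k(\delta_{u+1}-\delta_u)$ over $a\le u<b$, and add $k\delta_a+\delta_b$ to both sides. ∎

*Proof of Theorem 1.* A $c_i$-valid schedule is $c$-valid for every $c\in(0,c_i]$, so the first assertion follows from Lemma 1. It remains to give three schedules.

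**(i)** Apply Lemma 2 with $I_j=[L_{j-1},L_j)$ and $f=h$, as the first part of (4) allows. By the second part of (4),

$$
\delta_{u+1}\ge e^{1/k}\delta_u\ge(1+1/k)\,\delta_u .
$$

By (3), $\delta_b\le\rho_b/(kF)$. Lemma 3 now gives (B) with $c=\frac{k}{k+1}F$. The second inequality in (i) follows from $e^{1/k}-1\ge1/k$.

**(ii)** Apply Lemma 2 with intervals of lengths $|I_j|=Gd_j$, which sum to 1, and with $f=r_j/G$ on $I_j$. This is allowed because $r_jd_j=r_j-r_{j-1}$. For $u\le b$ we have $\delta_u=\rho_u/(kG)\le\rho_b/(kG)$. The left side of (B) is a sum of at most $2k$ such weights, so (B) holds with $c=G/2$.

**(iii)** Let $\mathcal P=\{r\}$, $q=k/(k+1)$ and $c=1-q^k$. Give every unit the floor $r$, and set

$$
\delta_u=\frac{r\,q^{k-u}}{(k+1)\,c}.
$$

These weights sum to $r$, which gives (A). They satisfy $\delta_{u+1}=(1+1/k)\delta_u$ and $(k+1)\delta_b\le r/c$, so Lemma 3 gives (B). Finally, $q\ge e^{-1/k}$, and so

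$$
c=\frac1{k+1}\sum_{s=0}^{k-1}q^s\ \ge\ \frac1{k+1}\sum_{s=0}^{k-1}e^{-s/k}=\frac{1-1/e}{(1+k)(1-e^{-1/k})}.\qquad∎
$$

## 4. MULTI-PRICE RANKING and the Proof of Theorem 2

This proof follows Devanur et al. (2013) and MS. Our only change is to use (4) to bound the dual objective.

*Proof of Theorem 2.* When item $i$ is sold to customer $t$, set $Y_i=h_i(W_i)$ and $Z_t=v_{t,i}-\Phi_i(W_i)$, where $h_i$ is the function (3) for $\mathcal P_i$. All other $Y_i$ and $Z_t$ are 0.

Consider a sale at the item's $j$th price, and drop the item index. Since $\Phi(W)<r_j=\Phi(L_j)$, we have $W<L_j$. By (3) and (4), $h(w)\le r_je^{w-L_j}/F$ for all $w<L_j$. Hence

$$
Y+Z_t=h(W)+\int_W^{L_j}h\ \le\ \frac{r_j}F\Big(e^{W-L_j}+1-e^{W-L_j}\Big)=\frac{r_j}F.
$$

By weak duality, it now suffices to show that $\mathbb E[Y_i+Z_t]\ge v_{t,i}$ for all $i$ and $t$, since this implies (1).

Fix all seeds except $W_i$, and compare the true run with the run in which item $i$ is deleted. Let $z\ge0$ be the value of $Z_t$ in this reduced run. At all times, every item available in the reduced run is also available in the true run. Indeed, if this holds before an arrival and the true run sells such an item, then that item is also the best one in the reduced run and is sold there too. It follows that $Z_t\ge z$.

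The two runs agree as long as $i$ is unsold. So if $\Phi_i(W_i)<v_{t,i}-z$, then $i$ is sold at or before time $t$. Averaging over $W_i$,

$$
\mathbb E_{W_i}[Y_i]\ge\int_0^1h_i(w)\,\mathbf 1\{\Phi_i(w)<v_{t,i}-z\}\,dw=(v_{t,i}-z)^+.
$$

Adding the two bounds and averaging over the other seeds completes the proof. ∎

## 5. Randomized Counterexample and the Proof of Theorem 3

We use the instance of MS, which adds rising prices to those of Karp et al. (1990) and Mehta et al. (2007). MS optimize over online algorithms by backward induction. A single Lagrange multiplier is enough.

*Proof of Theorem 3.* Let $M$ be large, and put $n_j=\lfloor Me^{\alpha_j}/r_j\rfloor$. For $j\ge2$, (2) gives $e^{\alpha_j}/r_j\le1/r_{j-1}$, so $n_1\ge\dots\ge n_m$.

Take $n=n_1$ items and a uniformly random ordering $\pi_1,\dots,\pi_n$ of them. Groups of $k$ customers arrive in the order $s=n,n-1,\dots,1$. A customer in group $s$ accepts exactly the items $\pi_1,\dots,\pi_s$, at prices up to $v_s=\max\{r_j:s\le n_j\}$.

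Selling item $\pi_s$ to group $s$ serves everyone at her highest price. Thus $\mathsf{OPT}=k\sum_sv_s=k\sum_j(r_j-r_{j-1})n_j$, and by (2),

$$
\frac{F\cdot\mathsf{OPT}}k\ \ge\ M\sum_j(e^{\alpha_j}-1)-r_m. \tag{5}
$$

Fix an online algorithm, and let $ka_s$ be its expected number of sales to group $s$, so that $0\le a_s\le1$. Given the algorithm's random choices and everything it has seen through group $s$, the item $\pi_1$ is uniform among the $s$ items that this group accepts. Group $s$ therefore buys $ka_s/s$ units of $\pi_1$ in expectation, which forces $\sum_sa_s/s\le1$. Applying the multiplier $M$ to this constraint,

$$
\frac{\mathbb E[\mathsf{ALG}]}k\le\sum_sv_sa_s\le M+\sum_s\Big(v_s-\frac Ms\Big)^+\le M+\sum_j\sum_{s=1}^{n_j}\Big(r_j-\frac Ms\Big)^+.
$$

The function $x\mapsto(r_j-M/x)^+$ is non-decreasing and bounded by $r_j$. So the $j$th inner sum is at most

$$
r_j+\int_{M/r_j}^{Me^{\alpha_j}/r_j}\Big(r_j-\frac Mx\Big)dx=r_j+M(e^{\alpha_j}-1-\alpha_j).
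$$

Using $\sum_j\alpha_j=1$ and (5), we obtain $\mathbb E[\mathsf{ALG}]\le F\cdot\mathsf{OPT}+k(m+1)r_m$. Since $\mathsf{OPT}\to\infty$ as $M\to\infty$, the theorem follows. ∎

## 6. Extending the Argument

**Assortments.** Suppose the seller offers a set $S$ of item-price pairs from a downward-closed family, and customer $t$ chooses $(i,r)\in S$ with probability $p_{t,i}(r,S)$. Assume, as MS do, that removing pairs from $S$ never lowers the choice probability of a remaining pair. Multi-price Balance then maximizes expected pseudorevenue over the feasible sets whose pairs all have positive pseudorevenue.

Removing the pairs of zero pseudorevenue from any feasible $S$ cannot lower its expected pseudorevenue. The proof of Lemma 1 therefore gives

$$
z_t\ge\sum_{(i,r)\in S}p_{t,i}(r,S)\,(r-y_i)
$$

for every feasible $S$. These are the dual constraints of the assortment LP in Section 6 of MS. The rest of the proof is unchanged, so Theorem 1 holds in this setting too.

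**The dependence on $k$.** The factor $k/(k+1)$ is the best that conditions (A) and (B) can give.

**Proposition 1.** *For every $\mathcal P$ and $k$, we have $\tilde F(\mathcal P,k)\le\frac k{k+1}\,G\le\frac k{k+1}\cdot\frac F{1-F}$.*

*Proof.* Take a $c$-valid schedule. With the convention $1/r_{m+1}=0$, we have $1/\rho_u=\sum_{j:\,r_j\ge\rho_u}(1/r_j-1/r_{j+1})$. Using (B) with $a=b$, and then (A),

$$
\frac k{(k+1)c}\ \ge\ \mathbb E\Big[\sum_u\frac{\delta_u}{\rho_u}\Big]\ \ge\ \sum_j\Big(\frac1{r_j}-\frac1{r_{j+1}}\Big)r_j=\frac1G.
$$

For the second inequality, sum $\alpha_j\le Fd_j/(1-Fd_j)\le Fd_j/(1-F)$ over $j$. ∎

For $\mathcal P=\{1,2,4,\dots,2^{m-1}\}$, we have $F\to0$ as $m\to\infty$. Hence no larger function of $k$ alone can replace $k/(k+1)$ in Theorem 1(i). This is a limit on $\tilde F$, and not an upper bound on all online algorithms.

## 7. Conclusion

The finite-inventory guarantee for Multi-price Balance needs only three facts about the derivative of the value function. It integrates to the prices, it is at most $r_j/F$ on segment $j$, and it grows at least as fast as $e^w$. Sampling on a shifted grid preserves the first fact in expectation and the other two on every realization. Our argument does not determine the best ratio that an online algorithm can achieve with small inventories and random purchases.

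## Appendix. Supplement to Section 2

We check that Definitions 1 and 2 describe the same algorithm and the same number $\tilde F$ as in MS.

**The algorithm.** MS initialize an item with borders $0=\tilde L^{(0)}\le\dots\le\tilde L^{(m)}=1$ on the grid $\{0,\frac1k,\dots,1\}$, and a non-decreasing function $\tilde\Phi$ on that grid with $\tilde\Phi(0)=0$. These objects correspond one-to-one with schedules through

$$
k\tilde L^{(j)}=\big|\{u:\rho_u\le r_j\}\big|,\qquad \tilde\Phi(N/k)=\delta_1+\dots+\delta_N.
$$

After $N$ sales, their pseudorevenue for price $r_j$ is $\tilde\Phi(\tilde L^{(j)})-\tilde\Phi(N/k)$, and ours is its positive part. Both algorithms make an offer only when its expected pseudorevenue is positive, so they coincide.

**The constraints.** In their Appendix B.2, MS define $\tilde F$ as the supremum of $c$ subject to $\mathbb E[\tilde\Phi(\tilde L^{(j)})]\ge r_j$ for all $j$, and to

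$$
k\Big(\tilde\Phi\big(\tfrac{N+1}k\big)-\tilde\Phi\big(\tfrac Nk\big)\Big)+\tilde\Phi(\tilde L^{(j)})-\tilde\Phi\big(\tfrac Nk\big)\le\frac{r_j}c\qquad\text{for } j\in[m],\ 0\le N<k\tilde L^{(j)}. \tag{6}
$$

The first constraint is (A). Condition (B) with $a=N+1$ and $b=k\tilde L^{(j)}$ implies (6), because $\rho_b\le r_j$. Conversely, (6) with $N=a-1$ and $r_j=\rho_b$ implies (B), because $b\le k\tilde L^{(j)}$ and weights are non-negative.

**The optimization.** The program of MS allows one value function for each choice of borders, so its weights are determined by its floors. This loses nothing. Given the floors, (A) and (B) are linear in the weights, so replacing each $\delta_u$ by $\mathbb E[\delta_u\mid\rho_1,\dots,\rho_k]$ preserves $c$-validity.

There are finitely many floor vectors, so the resulting program has finitely many variables. Conditions (A) and (B) force $c\le1$, and the schedule for (ii) lets us restrict to $c\ge G/2$. By (B), all weights are then at most $2r_m/G$. The feasible set is therefore compact, and the supremum is attained.
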